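\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{The Topological Figiel--Lindenstrauss--Milman Theorem:\\
a Better Constant and the Full Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski bounded the
$\Z/2$-index of a free strongly regular CW complex with $v$ vertices and
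$f$ facets by $4\log v\log f$. We lower the constant to $16/\pi^2<1.63$.
This also improves the best known constant in the classical
Figiel--Lindenstrauss--Milman inequality for centrally symmetric polytopes.

We further show that the largest possible index has order
$\log v\,\log(1+f/\log v)$ for all $v\geq f\geq4$. For the
Stiefel--Whitney height we obtain an asymptotic formula: the maximum is
$(\kappa+o(1))\log v\,\log(f/\log v)$ whenever $v\geq f$ and
$f/\log v\to\infty$, with the same constant $\kappa$ throughout this
range. We prove $0.71<\kappa\leq16/\pi^2$. The exact value of $\kappa$
remains open.
\end{abstract}
\tableofcontents

\section{Introduction}

How large can the $\Z/2$-index of a complex with $v$ vertices and $f$
facets be? For the boundary of a centrally symmetric $d$-polytope the
index is $d-1$, and the inequality of Figiel, Lindenstrauss, and
Milman~\cite{FLM} (FLM) says that
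\begin{equation}\label{eq:flm}
 d\leq C\log v\,\log f.
\end{equation}
Frick, Hosseini, and Vasileuski~\cite[Question~37]{FHV} asked whether
convexity is needed. Frick, Hosseini, Myzelev, Narnapatti, and
Vasileuski~\cite{FHMNV} showed that it is not, by proving
\begin{equation}\label{eq:old}
 \ind X\leq4\log v\,\log f
\end{equation}
for all free strongly regular CW complexes $X$.

This leaves two gaps. The first is the constant. To our knowledge,
nothing below $4$ was known even for polytopes of large dimension. The
second is the shape of the bound, which is too large by a factor of order
$\log d$ for the $d$-cube. We reduce the constant to $16/\pi^2$ and
determine the correct order of magnitude for all $v$ and $f$.

\paragraph{Notation.}
We write $\log$ for the natural logarithm. Let $X$ be a space with a free
involution. Its \emph{index} $\ind X$ is the least $k$ for which $X$ maps
equivariantly to the antipodal sphere $S^k$. Its \emph{Stiefel--Whitney
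height} $h(X)$ is the largest $k$ with $w_1^k\neq0$, where $w_1$ is the
degree-one mod-two class of the double cover $X\to X/(\Z/2)$. Both
invariants equal $-1$ on the empty space and $d$ on $S^d$, and both are
monotone under equivariant maps. For finite free complexes,
$h\leq\ind\leq\dim$. A regular CW complex is \emph{strongly regular} if
any two closed cells that meet do so in a closed cell. Its \emph{facets}
are the maximal cells.

\begin{theorem}[Improved topological FLM inequality]\label{thm:main}
Let $X$ be a nonempty finite strongly regular CW complex with $v$
vertices and $f$ facets, and let a free involution permute its cells.
For all integers $1\leq k\leq v$ and $1\leq\ell\leq f$,
\begin{equation}\label{eq:main}
 \ind X+1\leq k+\ell+\frac{16}{\pi^2}\,\log\frac vk\,\log\frac f\ell.
\end{equation}
Moreover, unless $v=f=2$,
\begin{equation}\label{eq:clean}
 \ind X+1\leq\frac{16}{\pi^2}\,\log v\,\log f.
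\end{equation}
\end{theorem}

\paragraph{Idea of proof of Theorem~\ref{thm:main}.}
We build on the entropy--Morse method of~\cite{FHMNV}. Let $p$ and $q$ be
probability distributions on the vertices and the facets, and let $t$ be
the mean of the signed incidence matrix under them. The complex sits at
$t=1$, and the fixed points of the involution sit at $t=0$. The argument
of~\cite{FHMNV} amounts to adding entropy terms to $t$ and controlling
the Hessian by the second moment of the matrix. In fact the Hessian is
controlled by the variance, which is at most $1-t^2$. We can therefore
afford the steeper function $\arcsin t$, at the price of one dimension.
This widens the gap between the complex and the fixed points from $1$ to
$\pi/2$, and divides the constant by $(\pi/2)^2$.

To obtain $k$ and $\ell$, we replace the complex by the poset of pairs
$(U,W)$ in which every vertex of $U$ lies in every facet of $W$.
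Discarding the pairs with $|U|<k$ or $|W|<\ell$ lowers the index by less
than $k+\ell$, and the remaining pairs carry distributions of high
entropy.

\subsection{The extremal function}

For real $v,f\geq2$, consider the simplicial complexes $K$ with a free
simplicial involution, at most $v$ vertices, and at most $f$ facets. Let
$I(v,f)$ be the maximum of $\ind K+1$ over these, and let $H(v,f)$ be the
maximum of $h(K)+1$. Both functions are symmetric in $v$ and $f$ by
Lemma~\ref{lem:dowker}, so we may assume $v\geq f$.

\begin{theorem}[The full range]\label{thm:range}
Let $v\geq f\geq2$ and put $r=f/\log v$.
\begin{enumerate}
\item There are absolute constants $c,C>0$ such that
\[
 c\log v\,\log(1+r)\leq H(v,f)\leq I(v,f)\leq C\log v\,\log(1+r).
\]
\item There is a constant $\kappa$ such that, uniformly as $r\to\infty$,
\[
 H(v,f)=(\kappa+o(1))\log v\,\log r.
\]
It satisfies
\[
 0.71<\frac{57}{20\,\log50\,\log(25/9)}\leq\kappa\leq\frac{16}{\pi^2}<1.63.
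\]
\end{enumerate}
\end{theorem}

In particular $H(v,v)/\log^2v$ converges, and its limit also governs
very unbalanced cases such as $f=\log v\,\log\log v$. The constant
in~\eqref{eq:clean} is within a factor of $2.3$ of the best possible.
Formula~\eqref{eq:kappa} below expresses $\kappa$ as a supremum, which we
have not been able to evaluate. We also do not know whether
$I(v,f)/(\log v\,\log r)$ converges. Our results place its limit points
in $[\kappa,16/\pi^2]$.

\subsection{Other applications}

\paragraph{Centrally symmetric polytopes.}
Theorem~\ref{thm:main} improves the classical inequality.

\begin{corollary}\label{cor:polytope}
A centrally symmetric polytope of dimension $d\geq2$ with $v$ vertices
and $f$ facets satisfies
\[
 \log v\,\log f\geq\frac{\pi^2}{16}\,d.
\]
Consequently $d\leq\log_2v\,\log_2f$ in every dimension $d\geq1$, with
equality only for the segment.
\end{corollary}

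\paragraph{Projective spaces.}
The vertex bound $\frac12\exp(\sqrt d/2)$ of~\cite{FHMNV} improves in the
exponent.

\begin{corollary}\label{cor:rp}
Let $T$ be a simplicial complex with $N$ vertices. If some
$\alpha\in H^1(T;\mathbb F_2)$ has $\alpha^d\neq0$, where $d\geq1$, then
\[
 N\geq\frac12\exp\Bigl(\frac\pi4\sqrt{d+1}\Bigr).
\]
This applies whenever $T$ is homotopy equivalent to $\RP^d$.
\end{corollary}

\paragraph{Complexes with few facets.}
Linearly many facets force exponentially many vertices. For polytopes
this is a theorem of Barvinok~\cite{Barvinok}.

\begin{corollary}\label{cor:barvinok}
Let $X$ be as in Theorem~\ref{thm:main} and put $n=\ind X+1$. If
$f\leq An$, then
\[
 \log v\geq\frac{\pi^2(n-3)}{32\log(2A)}.
\]
The same holds with $v$ and $f$ exchanged.
\end{corollary}

\subsection{Historical context}

\paragraph{The constant.}
Inequality~\eqref{eq:flm} was first derived from Dvoretzky's theorem, and
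Hanner polytopes show that its order is right when $\log v$ and $\log f$
are comparable~\cite{FLM}. Milo~\cite{Milo} found an elementary proof with
$C=9+o(1)$. A variant due to Aubrun, reported in~\cite{FHMNV}, gives
$C=4+o(1)$, and \eqref{eq:old} matches this value. Zhang~\cite{Zhang} has
since proved a bound of the same shape for list replicability. It implies
a bound on the index, with a much larger constant.

\paragraph{The unbalanced range.}
For polytopes, Milo~\cite[Section~3]{Milo} used Gluskin's volume estimate
to put Barvinok's theorem in the form $\log v\geq cd/\log(1+f/d)$, and he
gave Hanner polytopes attaining it~\cite[Section~4.1]{Milo}. Thus the
order of magnitude in Theorem~\ref{thm:range}(1) was known for polytopes.
The new content of that part is the upper bound without convexity.

\paragraph{Sources of the method.}
The Morse lemma, the entropy terms, the logarithmic barrier, and the
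count of singular values all come from~\cite{FHMNV}. The arcsine is the
classical variance-stabilizing transformation for Bernoulli variables.
Sudakov and Tomon~\cite{ST} exploit the sparsity of a nearly constant
matrix in a related way, to find large monochromatic rectangles in
matrices of low rank. Our constructions alternate joins and products as
Hanner polytopes do, with random sampling added between the steps.

\paragraph{Organization of the paper.}
Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{sec:flm}, and Theorem~\ref{thm:range} in
Section~\ref{sec:range}.

\section{The improved topological FLM inequality}\label{sec:flm}

\subsection{Preliminary lemmas}

We use the case $G=\Z/2$ of the Morse bound for superlevel sets
in~\cite[Section~2.1]{FHMNV}.

\begin{lemma}[Morse bound]\label{lem:morse}
Let $\Sigma$ be a smooth manifold without boundary, with a smooth
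involution. Let $\Phi\colon\Sigma\to\R$ be smooth and invariant, let
$c_0<c_1$, and let $N\geq0$ be an integer. Suppose that
$\{\Phi\geq c_0\}$ is compact and contains no fixed point, and that at
each critical point in this set the Hessian of $\Phi$ is negative
definite on a subspace of codimension at most $N$. Then
$\ind\{\Phi\geq c_1\}\leq N$.
\end{lemma}

For finite free simplicial complexes $K$ and $L$, we have
\begin{equation}\label{eq:join}
 \ind(K*L)\leq\ind K+\ind L+1,\qquad h(K*L)=h(K)+h(L)+1;
\end{equation}
see \cite[Proposition~5.3.2]{Matousek} and \cite[Theorem~2.4]{DKV}. A
finite poset with an order-preserving involution without fixed points has
a free order complex. The index and height of the poset are those of this
complex. Let $\iota$ denote either $\ind$ or $h$. If such a poset $P$ is
partitioned into invariant subposets $P_1,\ldots,P_s$, then its order
complex lies in the join of theirs, and so
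\begin{equation}\label{eq:subadd}
 \iota(P)+1\leq\sum_{i=1}^s\bigl(\iota(P_i)+1\bigr).
\end{equation}

\paragraph{Incidence systems and rectangles.}
An \emph{incidence system} $R=(V,F,\sim)$ consists of two probability
spaces $V$ and $F$ and a relation $\sim$ between them. Each space carries
a measure-preserving involution without fixed points, written as
negation, and we require
\[
 u\sim w\quad\Longrightarrow\quad -u\sim-w\ \text{ and }\ u\not\sim-w.
\]
Exchanging $V$ and $F$ gives another incidence system, the
\emph{transpose}. A \emph{rectangle} is a pair $(U,W)$ of nonempty
measurable sets $U\subseteq V$ and $W\subseteq F$ with $u\sim w$ for all
$u\in U$ and $w\in W$. Then $U\cap(-U)$ and $W\cap(-W)$ are empty.

A \emph{family} is a finite set $\cQ$ of rectangles that is closed under
$(U,W)\mapsto(-U,-W)$, ordered by inclusion in both coordinates. It is
\emph{$(\alpha,\beta)$-thick} if in each of its members $U$ has measure
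at least $\alpha>0$ and $W$ has measure at least $\beta>0$.

A \emph{labeling} of a finite free simplicial complex $L$ is an
equivariant, inclusion-reversing assignment of rectangles to its nonempty
faces. The labels form a family $\cQ$, and the labeling is an equivariant
simplicial map from the barycentric subdivision of $L$ to the order
complex of $\cQ$. Hence $\iota(\cQ)\geq\iota(L)$.

Suppose now that $V$ and $F$ are finite, with the uniform measures. Let
$K(R)$ be the simplicial complex generated by the sets $\{u:u\sim w\}$,
$w\in F$. It is free and has at most $|V|$ vertices and at most $|F|$
facets. Every finite free simplicial complex arises in this way from its
vertex--facet incidences. Let $\cP_{k,\ell}$ be the family of all
rectangles with $|U|\geq k$ and $|W|\geq\ell$. The first assertion below
is a form of Dowker duality~\cite{Dowker}.

\begin{lemma}[Passing to large rectangles]\label{lem:dowker}
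For a finite incidence system $R$ we have
$\iota(K(R))=\iota(\cP_{1,1})$. In particular, this number is unchanged
by transposition. For all integers $k,\ell\geq1$,
\begin{equation}\label{eq:thick}
 \iota(K(R))\leq\iota(\cP_{k,\ell})+k+\ell-2.
\end{equation}
\end{lemma}

\begin{proof}
The map $(U,W)\mapsto U$ is an equivariant order-preserving map from
$\cP_{1,1}$ to the face poset of $K(R)$. In the other direction, let
$W(\sigma)$ be the set of elements of $F$ related to all vertices of a
face $\sigma$. Sending a chain $\sigma_0\subset\cdots\subset\sigma_s$ to
$(\sigma_0,W(\sigma_s))$ is a labeling of the barycentric subdivision of
$K(R)$. This proves the equality.

Partition $\cP_{1,1}$ into the rectangles with $|U|<k$, those with
$|U|\geq k$ and $|W|<\ell$, and $\cP_{k,\ell}$. The first part maps by
$(U,W)\mapsto U$ to the poset of nonempty subsets of $V$ that have at
most $k-1$ elements and contain no antipodal pair. That poset is free and
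has dimension at most $k-2$. In the same way, the second part maps to a
free poset of dimension at most $\ell-2$. Now apply~\eqref{eq:subadd}.
\end{proof}

\subsection{The matrix bound}

For a finite set $V$, let $\Delta_V$ be the simplex of probability
vectors on $V$, and let
\[
 D(p)=\sum_{u\in V}p_u\log(|V|p_u)\geq0
\]
be the entropy of $p\in\Delta_V$ relative to the uniform distribution.
The next theorem should be compared with the information-theoretic form
of the matrix bound in~\cite[Section~2.3]{FHMNV}, which gives
$4xy/\rho^2$.

\begin{theorem}[Arcsine matrix bound]\label{thm:matrix}
Let $V$ and $F$ be nonempty finite sets with involutions without fixed
points, and let $B\in[-1,1]^{F\times V}$ satisfy
$B_{-w,u}=B_{w,-u}=-B_{w,u}$. For $0<\rho\leq1$ and $x,y>0$, set
\[
 Z=\{(p,q)\in\Delta_V\times\Delta_F:
      q^{\mathsf T}Bp\geq\rho,\ D(p)\leq x,\ D(q)\leq y\},
\]
with the involution acting on both factors. Then
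\[
 \ind Z\leq1+\frac{4xy}{(\arcsin\rho)^2}.
\]
\end{theorem}

\begin{proof}
Fix $0<\theta<\arcsin\rho$, and put $a=\theta/(2x)$, $b=\theta/(2y)$, and
$\delta=\arcsin\rho-\theta$.

\paragraph{Construction of $\Phi$.}
Write $t=t(p,q)=q^{\mathsf T}Bp$ and define
\[
 \Phi_0(p,q)=\arcsin t-aD(p)-bD(q).
\]
This function is continuous and invariant on $\Delta_V\times\Delta_F$,
and $\Phi_0\geq\delta$ on $Z$. At a fixed point $Bp=0$, so $\Phi_0\leq0$
there. Let $\Sigma$ be the product of the two open simplices. The matrix
$B$ has a nonpositive entry and a nonnegative entry, so $|t|<1$ on
$\Sigma$. Hence $\Phi_0$ is smooth on $\Sigma$.

Move each point of $Z$ a fraction $\lambda>0$ of the way toward the pair
of uniform distributions. This maps $Z$ equivariantly onto a compact set
$Z'\subseteq\Sigma$. By uniform continuity, $\Phi_0\geq3\delta/4$ on $Z'$
if $\lambda$ is small. Now choose $\eta>0$ so small that
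\[
 \Phi(p,q)=\Phi_0(p,q)+\eta\sum_{u\in V}\log p_u+\eta\sum_{w\in F}\log q_w
\]
is at least $\delta/2$ on $Z'$. The added terms are nonpositive, and
their sum tends to $-\infty$ at the boundary of $\Sigma$. Therefore
$\{\Phi\geq\delta/4\}$ is compact and contains no fixed point.

\paragraph{The Hessian estimate.}
Fix $(p,q)\in\Sigma$, let $J$ be the all-ones matrix, and put
\[
 M=\frac{\diag(\sqrt q)\,(B-tJ)\,\diag(\sqrt p)}{\sqrt{1-t^2}}.
\]
Its Frobenius norm satisfies
\begin{equation}\label{eq:variance}
 \|M\|_{\mathrm{Fr}}^2
 =\frac{\sum_{w,u}q_wp_u(B_{w,u}-t)^2}{1-t^2}
 =\frac{\sum_{w,u}q_wp_uB_{w,u}^2-t^2}{1-t^2}\leq1.
\end{equation}
Write a tangent vector as $\dot p=\diag(\sqrt p)\xi$,
$\dot q=\diag(\sqrt q)\zeta$. Since $J\dot p=0$, the first two
derivatives of $t$ along the corresponding line are
\[
 \dot t=\dot q^{\mathsf T}Bp+q^{\mathsf T}B\dot p,\qquad
 \ddot t=2\dot q^{\mathsf T}B\dot p
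        =2\sqrt{1-t^2}\;\zeta^{\mathsf T}M\xi.
\]
The second derivatives of $D(p)$ and $D(q)$ are $\|\xi\|^2$ and
$\|\zeta\|^2$, and the barrier terms are concave. Thus
\[
 \ddot\Phi
 \leq\frac{t\,\dot t^{\,2}}{(1-t^2)^{3/2}}
   +2\zeta^{\mathsf T}M\xi-a\|\xi\|^2-b\|\zeta\|^2.
\]

Let $E$ be the span of the eigenvectors of $M^{\mathsf T}M$ with
eigenvalue at least $ab$. By~\eqref{eq:variance}, $\dim E\leq1/(ab)$. The
conditions $\dot t=0$ and $\xi\perp E$ cut out a subspace of the tangent
space of codimension at most $1+\lfloor1/(ab)\rfloor$. Consider a nonzero
vector in this subspace. If $\xi=0$, then
$\ddot\Phi\leq-b\|\zeta\|^2<0$. If $\xi\neq0$, then
\[
 2\zeta^{\mathsf T}M\xi\leq b\|\zeta\|^2+b^{-1}\|M\xi\|^2
 <b\|\zeta\|^2+a\|\xi\|^2,
\]
and again $\ddot\Phi<0$.

\paragraph{Conclusion.}
Lemma~\ref{lem:morse}, with levels $\delta/4$ and $\delta/2$, gives
\[
 \ind Z\leq\ind\{\Phi\geq\delta/2\}\leq1+\frac1{ab}=1+\frac{4xy}{\theta^2}.
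\]
Let $\theta$ tend to $\arcsin\rho$.
\end{proof}

\begin{remark}[Sharpness for small $\rho$]
The coefficient $4$ in Theorem~\ref{thm:matrix} cannot be lowered
uniformly in $\rho$. Take $V=\{\pm1\}^d$,
$F=\{\pm e_1,\ldots,\pm e_d\}$, and $B_{w,u}=\langle w,u\rangle$. For
$z\in S^{d-1}$ and $0<s<1$, let $p$ be the product measure with mean
$sz$, and let $q_{\pm e_i}=(1\pm sz_i)/(2d)$. Then
$q^{\mathsf T}Bp=s^2/d$ and $D(p)=d\,D(q)\leq s^2(1+s^2)/2$. For the
corresponding $\rho,x,y$ we get $\ind Z\geq d-1$, while
$4xy/(\arcsin\rho)^2\leq(1+s^2)^2d$.
\end{remark}

\subsection{Proof of the inequality and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ and $F$ be the sets of vertices and facets of $X$, and write
$u\sim w$ if $u$ lies in the closed facet $w$. We use two facts
from~\cite[Section~2.3]{FHMNV}. First, every closed cell is disjoint from
its image under the involution, by strong regularity and Brouwer's
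theorem. Thus $R=(V,F,\sim)$ is an incidence system. Second, extending
cell by cell gives an equivariant map $X\to|K(R)|$ that sends each closed
cell into the simplex on its vertices. Thus $\ind X\leq\ind K(R)$.

If $\cP_{k,\ell}$ is empty, \eqref{eq:main} follows
from~\eqref{eq:thick}. Otherwise $k\leq v/2$ and $\ell\leq f/2$. Set
$B_{w,u}=1$ if $u\sim w$, set $B_{w,u}=-1$ if $-u\sim w$, and set
$B_{w,u}=0$ in the remaining case. Send each $(U,W)\in\cP_{k,\ell}$ to
the pair of uniform distributions on $U$ and $W$, and extend affinely
over chains. This map is equivariant.

Let $(p,q)$ lie in the image of a chain. Then $p$ and $q$ are supported
on the two sides of the largest rectangle of the chain, so
$q^{\mathsf T}Bp=1$. Also $p_u\leq1/k$ and $q_w\leq1/\ell$ for all $u,w$,
so $D(p)\leq\log(v/k)$ and $D(q)\leq\log(f/\ell)$.
Theorem~\ref{thm:matrix} with $\rho=1$ gives
\[
 \ind\cP_{k,\ell}\leq1+\frac{16}{\pi^2}\log\frac vk\,\log\frac f\ell.
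\]
Together with~\eqref{eq:thick}, this proves~\eqref{eq:main}.

For~\eqref{eq:clean}, put $c=16/\pi^2$ and $s=\min\{v,f\}$. If $s\geq10$,
take $k=\ell=2$ to obtain
\[
 \ind X+1\leq c\log v\,\log f+4-c\log2\,\log(vf/2).
\]
This suffices, because $c\log2\,\log50>4$. Otherwise
$s\in\{2,4,6,8\}$, since $v$ and $f$ are even. A face of $K(R)$ has at
most $v/2$ vertices. Applying the same observation to the transpose, we
get from Lemma~\ref{lem:dowker} the general bound
\begin{equation}\label{eq:trivial}
 \ind X+1\leq\tfrac12\min\{v,f\}.
\end{equation}
For $s=4,6,8$ we have $s/2<c\log^2s$. For $s=2$ we have
$\max\{v,f\}\geq4$ by assumption, and $1<c\log2\,\log4$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:polytope}--\ref{cor:barvinok}]
For Corollary~\ref{cor:polytope}, apply~\eqref{eq:clean} to the boundary
of the polytope. The last assertion holds because $16/\pi^2<1/\log^22$
and the segment has $v=f=2$.

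For Corollary~\ref{cor:rp}, let $K$ be the double cover of $T$ classified
by $\alpha$, so that $h(K)\geq d$. As shown
in~\cite[Sections~3.1 and~4.6]{FHMNV}, the closed vertex neighborhoods in
the graph of $K$ generate a free complex that contains $K$ and has $2N$
vertices and at most $2N$ facets. Hence \eqref{eq:clean} gives
$d+1\leq(16/\pi^2)\log^2(2N)$.

For Corollary~\ref{cor:barvinok}, apply~\eqref{eq:main} with $k=1$ and
$\ell=\lceil n/2\rceil$, which is at most $f$ by~\eqref{eq:trivial}. Then
$n-k-\ell\geq(n-3)/2$ and $f/\ell\leq2A$.
\end{proof}

\section{The extremal function}\label{sec:range}

Define
\begin{equation}\label{eq:kappa}
 \kappa=\sup\frac{(1-\varepsilon)\,(h(\cQ)+1)}
                 {\log\frac1{\varepsilon\alpha}\,\log\frac1\beta},
\end{equation}
where the supremum runs over all $0<\varepsilon<1$, all $\alpha,\beta>0$,
and all nonempty $(\alpha,\beta)$-thick families $\cQ$ in all incidence
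systems. For such a family $\alpha,\beta\leq1/2$, so the denominator is
positive. We will see that $\kappa$ is finite.

\subsection{The lower bound}

We show that a single thick family produces good complexes for all $v$
and $f$ at once. Given an incidence system $R=(V,F,\sim)$, let $R^{*m}$
be the system on $V\times[m]$ and $F^m$ in which
$(u,i)\sim(w_1,\ldots,w_m)$ means $u\sim w_i$. Both spaces carry product
measures. The involutions are $(u,i)\mapsto(-u,i)$ and coordinatewise
negation.

\begin{lemma}[Thick joins]\label{lem:join}
Let $\cQ$ be a nonempty $(\alpha,\beta)$-thick family in $R$, and let
$1\leq j\leq m$ be integers. Then $R^{*m}$ has a
$(j\alpha/m,\beta^m)$-thick family $\cQ'$ with
\[
 h(\cQ')+1\geq(m-j+1)(h(\cQ)+1),\qquad |\cQ'|\leq(2|\cQ|+1)^m.
\]
\end{lemma}

\begin{proof}
Put $n=h(\cQ)+1$, and let $L$ be the $(n-1)$-skeleton of the order
complex of $\cQ$. On the quotient, restriction to this skeleton is
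injective in cohomological degree $n-1$. So $h(L)=n-1$, and
by~\eqref{eq:join} the $m$-fold join $L^{*m}$ has height $mn-1$.

A face of $L^{*m}$ is a tuple $\gamma=(\gamma_1,\ldots,\gamma_m)$ of
possibly empty faces of $L$. Put
$\supp\gamma=\{i:\gamma_i\neq\varnothing\}$, and let $P$ be the poset of
faces with $|\supp\gamma|\geq j$. The other faces form a subcomplex of
dimension at most $(j-1)n-1$. Hence \eqref{eq:subadd} gives
$h(P)+1\geq(m-j+1)n$.

Consider a chain in $P$ with smallest element $\gamma$ and largest
element $\gamma'$. For $i\in\supp\gamma'$, the face $\gamma_i'$ is a
chain of rectangles. Let $(U_i,W_i)$ be its smallest member. For
$i\notin\supp\gamma'$, put $W_i=F$. Assign to the chain the pair
\[
 \Bigl(\,\bigcup_{i\in\supp\gamma}U_i\times\{i\},\quad
         W_1\times\cdots\times W_m\Bigr).
\]
This is a rectangle of $R^{*m}$ because
$\supp\gamma\subseteq\supp\gamma'$. Its sides have measure at least
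$j\alpha/m$ and $\beta^m$. Enlarging the chain can only shrink $\gamma$
and enlarge $\gamma'$, so it can only shrink both sides. We have thus
defined a labeling of the order complex of $P$, and we let $\cQ'$ be the
family of labels. Each coordinate $i$ contributes to a label in at most
$2|\cQ|+1$ ways.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
Let $\cQ$ be a nonempty $(\alpha,\beta)$-thick family in $(V,F,\sim)$.
There is an invariant set $F_0\subseteq F$ with
$|F_0|\leq4\beta^{-1}\log|\cQ|$ such that the pairs $(U,W\cap F_0)$, for
$(U,W)\in\cQ$, form a family in $(V,F_0,\sim)$ of height at least
$h(\cQ)$.
\end{lemma}

\begin{proof}
Since $\beta\leq1/2$ and $|\cQ|\geq2$, the integer
$s=\lceil\beta^{-1}\log|\cQ|\rceil$ is at most $2\beta^{-1}\log|\cQ|$.
Draw $s$ independent points from $F$. The probability that some set $W$
contains none of them is at most $|\cQ|(1-\beta)^s<1$. Fix a draw that
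meets every $W$, and let $F_0$ consist of these points and their
negatives. The map $(U,W)\mapsto(U,W\cap F_0)$ is equivariant and
preserves order, so it does not lower the height.
\end{proof}

\begin{lemma}\label{lem:lower}
As $r=f/\log v\to\infty$ with $v\geq f\geq2$,
\[
 \liminf\frac{H(v,f)}{\log v\,\log r}\geq\kappa.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon$ and a nonempty $(\alpha,\beta)$-thick family $\cQ$. Put
$n=h(\cQ)+1$ and $c=\log(2|\cQ|+1)$, and let $m,m'\geq1$ be integers.

Apply Lemma~\ref{lem:join} with $m$ factors and
$j=\lceil\varepsilon m\rceil$, and then apply Lemma~\ref{lem:sample}. We
obtain a family $\cQ_1$ in a system on $V\times[m]$ and a finite set
$F_0$, where
\[
 |F_0|\leq4cm\beta^{-m},\qquad |\cQ_1|\leq e^{cm},\qquad
 h(\cQ_1)+1\geq(1-\varepsilon)mn.
\]
The first side of each rectangle in $\cQ_1$ has measure at least
$\varepsilon\alpha$.

Transpose this system and apply Lemma~\ref{lem:join} with $m'$ factors
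and $j=1$. The new spaces are $F_0\times[m']$ and $(V\times[m])^{m'}$.
The new family has at most $(2e^{cm}+1)^{m'}\leq e^{2cmm'}$ members, and
their second sides have measure at least $(\varepsilon\alpha)^{m'}$.
Apply Lemma~\ref{lem:sample} again and transpose back. Both spaces are
now finite, and Lemma~\ref{lem:dowker} gives
\begin{equation}\label{eq:construction}
 H\bigl(8cmm'(\varepsilon\alpha)^{-m'},\ 4cmm'\beta^{-m}\bigr)
 \geq(1-\varepsilon)mm'n.
\end{equation}

Fix $0<\eta<1$ and take
\[
 m'=\left\lfloor\frac{(1-\eta)\log v}{\log(1/(\varepsilon\alpha))}\right\rfloor,
 \qquad
 m=\left\lfloor\frac{(1-\eta)\log r}{\log(1/\beta)}\right\rfloor.
\]
Since $v\geq f\geq r\log2$, both integers tend to infinity with $r$. The
two arguments of $H$ in~\eqref{eq:construction} are
$O(v^{1-\eta}\log^2v)$ and $O(r^{1-\eta}\log r\,\log v)$. For large $r$
they are at most $v$ and $f=r\log v$, respectively. Therefore
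\[
 \liminf\frac{H(v,f)}{\log v\,\log r}
 \geq(1-\eta)^2\,
 \frac{(1-\varepsilon)n}{\log\frac1{\varepsilon\alpha}\,\log\frac1\beta}.
\]
Let $\eta\to0$ and take the supremum.
\end{proof}

\subsection{A family of spherical caps}

\begin{lemma}\label{lem:caps}
$\displaystyle\kappa\geq\frac{57}{20\,\log50\,\log(25/9)}=0.713\ldots$
\end{lemma}

\begin{proof}
Let $R$ be the incidence system with $V=F=S^2$, normalized area measure,
and $u\sim w$ when $\langle u,w\rangle>0$. We work in $R^{*m}$, where
$m=20j$ for a positive integer $j$. An open cap of angular radius
$\varphi\in[0,\pi]$ has measure $a(\varphi)=(1-\cos\varphi)/2$. For
$\varphi<0$ the cap is empty, and we put $a(\varphi)=0$. Let
$\psi=\arccos(1/5)$, so that $a(\psi)=2/5$.

For $z\in\R^3$ with $0<\|z\|\leq\pi/2+\psi$, let $U(z)$ and $W(z)$ be the
open caps centered at $z/\|z\|$ with radii $\|z\|-\pi/2$ and $\pi-\|z\|$.
Put $U(0)=\varnothing$ and $W(0)=S^2$. The two radii add up to $\pi/2$,
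so $u\sim w$ for all $u\in U(z)$ and $w\in W(z)$. Both sets depend
continuously on $z$, where the distance between two sets is the measure
of their symmetric difference.

\paragraph{A sphere of rectangles.}
Let $E\subseteq(\R^3)^m$ be the space of vectors $(P(1),\ldots,P(m))$,
where $P\colon\R\to\R^3$ is a polynomial of degree at most $m-j$. Then
$\dim E=3(m-j+1)\geq57m/20$, and every $\xi$ in the unit sphere $S(E)$
has at least $j$ nonzero blocks $\xi_i$. Let $s(\xi)>0$ be the $j$th
largest of the numbers $\|\xi_i\|$, and put
\[
 z_i=\lambda\Bigl(\frac\pi2+\psi\Bigr)
     \frac{\xi_i}{\max\{s(\xi),\|\xi_i\|\}},
 \qquad \varphi_i=\max\{0,\|z_i\|-\pi/2\},
\]
where $\lambda\in(0,1]$ is determined by
\begin{equation}\label{eq:mass}
 \sum_{i=1}^m a(\varphi_i)=\frac m{50}.
\end{equation}
Indeed, the sum is continuous in $\lambda$, vanishes at $0$, increases
strictly where it is positive, and is at least $2j/5=m/50$ at
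$\lambda=1$. So $\lambda$ exists and is unique. By compactness it is
continuous in $\xi$, and it is the same for $\xi$ and $-\xi$. Hence
\[
 U_\xi=\bigcup_{i=1}^mU(z_i)\times\{i\},\qquad
 W_\xi=W(z_1)\times\cdots\times W(z_m)
\]
is a rectangle that depends continuously and equivariantly on $\xi$.
By~\eqref{eq:mass}, $U_\xi$ has measure $1/50$.

\paragraph{The measure of $W_\xi$.}
The cap $W(z_i)$ has measure at least $(1-\sin\varphi_i)/2$. Define
\[
 g(\varphi)=\log\frac2{1-\sin\varphi}-\frac{200}{21}\,a(\varphi),
 \qquad \varphi_*=\arcsin\frac7{25}.
\]
We claim that $g\leq g(\varphi_*)$ on $[0,\psi]$. For $0<\varphi<\pi/2$,
\[
 g'(\varphi)=\sin\varphi\,
 \Bigl(\frac2{\sin2\varphi}+\frac1{\cos\varphi}-\frac{100}{21}\Bigr).
\]
The bracket is strictly convex, vanishes at $\varphi_*$, and is negative
at $\pi/4>\varphi_*$. So $g$ increases up to $\varphi_*$, then decreases,
and then increases again. It remains to compare $\varphi_*$ with the
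endpoint $\psi$:
\[
 g(\varphi_*)=\log\frac{25}9-\frac4{21}>0.83,\qquad
 g(\psi)=\log\bigl(50+10\sqrt{24}\bigr)-\frac{80}{21}<0.80.
\]
This proves the claim. Summing it over $i$ and using~\eqref{eq:mass}, we
get
\[
 \sum_{i=1}^m\log\frac2{1-\sin\varphi_i}
 \leq m\,g(\varphi_*)+\frac{200}{21}\cdot\frac m{50}=m\log\frac{25}9.
\]
Thus $W_\xi$ has measure at least $(9/25)^m$.

\paragraph{A finite family.}
Choose an antipodal triangulation of $S(E)$. Assign to each simplex the
pair $(\bigcap U_\xi,\bigcap W_\xi)$, where $\xi$ runs over its vertices.
A simplex has at most $\dim E$ vertices. By uniform continuity, for any
$0<\delta<1$ a fine enough triangulation makes these intersections have
measure at least $(1-\delta)/50$ and $(1-\delta)(9/25)^m$. The assignment
is then a labeling, and its family $\cQ$ of labels satisfies
$h(\cQ)+1\geq57m/20$. Insert the transpose of $\cQ$
into~\eqref{eq:kappa} and let $\delta\to0$. This gives
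\[
 \kappa\geq\frac{(1-\varepsilon)\,57m/20}
 {\bigl(m\log(25/9)+\log(1/\varepsilon)\bigr)\log50}.
\]
Let $m\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{A matching upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose first that $r\geq2$, and put $\ell=\lceil\log v\rceil$. Let $K$
be a nonempty free simplicial complex with at most $v$ vertices and at
most $f$ facets. Apply \eqref{eq:main} with $k=1$ if $K$ has at least
$\ell$ facets, and \eqref{eq:trivial} otherwise. This shows
\begin{equation}\label{eq:Iupper}
 H(v,f)\leq I(v,f)\leq\log v+2+\frac{16}{\pi^2}\log v\,\log r.
\end{equation}
Comparison with Lemma~\ref{lem:lower} gives $\kappa\leq16/\pi^2$, and
Lemma~\ref{lem:caps} gives the lower bound on $\kappa$.

In the vertex--facet incidence system of $K$, the family $\cP_{1,\ell}$
is $(1/v,1/r)$-thick. By \eqref{eq:thick} and the definition of $\kappa$,
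for every $0<\varepsilon<1$,
\[
 h(K)+1\leq\log v+h(\cP_{1,\ell})+1
 \leq\log v+\frac\kappa{1-\varepsilon}\,\log\frac v\varepsilon\,\log r.
\]
Divide by $\log v\,\log r$, let $r\to\infty$, and then let
$\varepsilon\to0$. Together with Lemma~\ref{lem:lower}, this proves
part~(2).

Part~(2) and \eqref{eq:Iupper} give part~(1) whenever $r\geq r_0$, for
some absolute constant $r_0$. If $r\leq r_0$, then $\log v\,\log(1+r)$
lies between two positive constant multiples of $f$. In this range the
upper bound follows from $I(v,f)\leq f/2$, which is~\eqref{eq:trivial}.
For the lower bound, put
$s=\min\{\lfloor f/2\rfloor,\lfloor\log_2v\rfloor\}\geq1$. The boundary
of the $s$-dimensional crosspolytope has $2s$ vertices, $2^s$ facets, and
height $s-1$. Hence $H(v,f)=H(f,v)\geq s$, and $s$ is at least a constant
multiple of $f$ because $\log v\geq f/r_0$.
\end{proof}

\end{document}
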